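\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{\partial}
\def\ii{\mathrm{i}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\begin{document}
\begin{center}
{\Large\bf Classification of integrable many-body problems with two- and three-body inverse-square interactions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1 cm

\begin{abstract}
Basu-Mallick and Kundu made the Jain--Khare model integrable by adding a momentum dependent interaction and tuning the couplings. We prove that for four or more particles their choice is the only integrable one, so that the Jain--Khare model itself is not integrable. More generally, we allow an arbitrary inverse-square coupling for every pair and every triple of particles, on a line or on a circle. For each connected model other than those of Calogero and Sutherland we determine all conserved differential operators, of any order. On the line with $N\ge4$ they all come from conformal symmetry and the centre of mass motion. On the circle with $N\ge3$ they are polynomials in the energy and the total momentum.
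\end{abstract}

\smallskip

The eigenvalue densities of the classical random matrix ensembles are ground state densities of the Calogero and Sutherland models \cite{cal,suth}, in which all pairs of particles interact. The same correspondence, applied to the short-range Dyson model \cite{bgs}, led Jain and Khare to many-body problems in which only near neighbours interact \cite{jk,ajk}. They found the ground state and a part of the spectrum, but integrability remained undecided. Basu-Mallick and Kundu \cite{bk} enlarged the model on the line to
\be
H=\frac12\sum_{j=1}^N(-\d_j^2+\omega^2x_j^2)
+\sum_{j=1}^{N-1}\left[\frac{g_1}{x_{j,j+1}^2}+\frac{g_3}{x_{j,j+1}}(\d_j-\d_{j+1})\right]
+\sum_{j=2}^{N-1}\frac{g_2}{x_{j-1,j}\,x_{j,j+1}},
\label{bk}
\ee
where $x_{ij}=x_i-x_j$. The Jain--Khare model has $g_1=\nu(\nu-1)$, $g_2=-\nu^2$, $g_3=0$. It is shown in \cite{bk} that the different choice $g_1=\nu(\ii+\nu)$, $g_2=-\nu^2$, $g_3=-\ii\nu$ is equivalent to free oscillators, and hence integrable. Later work has produced more exact eigenfunctions \cite{efgr}, models of any finite range \cite{pboc,tjk} and models on arbitrary graphs \cite{sdc}. The Jain--Khare model is sometimes called integrable \cite{tjk}, but we know of neither a complete set of commuting operators for it nor a proof that none exists.

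Here we decide this question for all these inverse-square models together. We consider
\begin{gather}
H=-\frac12\sum_j\d_j^2+U,\qquad U=\frac{\omega^2}{2}\sum_jx_j^2+V,\nonumber\\
V=\sum_{i<j}a_{ij}\,w(x_{ij})^2+\sum_i\sum_{\substack{j<k\\ j,k\ne i}}b_i^{jk}\,w(x_{ij})\,w(x_{ik}),
\label{H}
\end{gather}
with arbitrary complex couplings $a_{ij}=a_{ji}$ and $b_i^{jk}=b_i^{kj}$. On the line $w(z)=1/z$ and $\omega$ is arbitrary. On the circle $w(z)=\cot z$ and $\omega=0$. Momentum dependent terms $\sum_{i<j}c_{ij}w(x_{ij})(\d_i-\d_j)$, with $c_{ij}=c_{ji}$, give nothing more general. Conjugation by $\prod_{i<j}x_{ij}^{c_{ij}}$, or by $\prod_{i<j}\sin^{c_{ij}}x_{ij}$, removes them and, up to a constant in $H$, makes the replacements
\be
a_{ij}\to a_{ij}+c_{ij}(1+c_{ij}),\qquad b_i^{jk}\to b_i^{jk}+c_{ij}c_{ik}.
\label{gauge}
\ee

Let $V_{ijk}$ be the sum of the three terms of (\ref{H}) with couplings $b_i^{jk}$, $b_j^{ik}$, $b_k^{ij}$. If these couplings are equal, $V_{ijk}$ is zero on the line and constant on the circle. Otherwise we call the triple $\{i,j,k\}$ {\it coupled}. A set $S$ of particles is {\it connected} if, whenever it is split into two nonempty parts, some pair in $S$ with $a_{ij}\ne0$ or some coupled triple in $S$ meets both parts. It is {\it of Calogero type} if it contains no coupled triple and all its $a_{ij}$ are equal. We apply the same words to the model when $S=\{1,\dots,N\}$.

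By an operator we mean a differential operator of finite order with smooth coefficients on a connected open set where the particles are at distinct positions, such as the sector $x_1>\dots>x_N$. No symmetry, growth or boundary condition is imposed. A conserved quantity is an operator commuting with $H$. The model is {\it integrable} if it has $N$ algebraically independent conserved quantities that commute with one another. We shall in fact determine the larger algebra $\F$ of all operators $Q$ for which $Q,[H,Q],[H,[H,Q]],\dots$ span a finite dimensional space. It contains the ladder operators as well as the conserved quantities.

Some elements of $\F$ are evident. Put $p_j=-\ii\d_j$, $X=N^{-1/2}\sum x_j$ and $P=N^{-1/2}\sum p_j$. Let $\bar x,\bar p$ be the projections of $x,p$ on the space $E$ of vectors whose components sum to zero, and set
\be
h=\tfrac12\bar p^{\,2}+V,\qquad D=\tfrac12(\bar x\cdot\bar p+\bar p\cdot\bar x),\qquad r^2=\bar x^2 .
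\ee
On the line the last three operators span the usual conformal algebra $sl_2$:
\be
[h,r^2]=-2\ii D,\qquad [D,h]=2\ii h,\qquad [D,r^2]=-2\ii r^2 .
\label{sl2}
\ee
Its Casimir $C=hr^2+r^2h-D^2$, the centre of mass energy $H_{cm}=\frac12(P^2+\omega^2X^2)$ and $H$ commute with one another. Our result is that there is nothing else.

\medskip
\noindent{\bf Theorem.} {\it Let the model (\ref{H}) be connected and not of Calogero type.

(a) On the line with $N\ge4$, the algebra $\F$ is generated by $X,P,h,D,r^2$. It contains at most three algebraically independent commuting operators.

(b) On the circle with $N\ge3$, the algebra $\F$ is generated by $X,P,h$. Every conserved quantity is a polynomial in $H$ and $P$.}
\medskip

Models of Calogero type are integrable \cite{poly}. So are all models with $N\le3$ on the line, through $H,H_{cm},C$, and with $N=2$ on the circle, through $H,P$. By the theorem these are the only integrable connected models.

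For (\ref{bk}), the rule (\ref{gauge}) gives $a_{j,j+1}=g_1+g_3(1+g_3)$ and $b_j^{j-1,j+1}=g_3^2-g_2$, with all other couplings zero. Unless both numbers vanish, the model is connected and not of Calogero type. Hence {\it for $N\ge4$ the model (\ref{bk}) is integrable if and only if}
\be
g_1=-g_3(1+g_3),\qquad g_2=g_3^2 .
\ee
With $g_3=-\ii\nu$ this is exactly the family of \cite{bk}. In particular, the Jain--Khare model with $N\ge4$ is not integrable for any $\nu\ne0$.

The closest earlier results concern pair potentials. Oshima and Sekiguchi \cite{os} classified commuting families under the assumption of Weyl group invariance. Taniguchi \cite{tan} removed that assumption for potentials with pure double poles. He treated commuting operators with constant principal symbol, for generic couplings, and derived the equality of the $a_{ij}$ from the existence of a prescribed third order operator. Here the order, the symbol and the couplings are all unrestricted, and three-body terms are allowed. Our proof uses the idea, due to Kozlov \cite{koz} and developed by Ziglin \cite{zig}, that branching in complex time obstructs first integrals. The vanishing of the function $f$ in (\ref{f}) below is, for pair potentials, the first locus condition of \cite{cfv}. Reducing a search for conserved quantities to invariant theory is also the strategy of a recent study of trapped hard rods \cite{sdm}.

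The proof runs as follows. We continue $Q\in\F$ to complex coordinates and compute its monodromy around a collision hyperplane. This forces the principal symbol of $Q$ to be invariant under the rotations of certain three-particle planes. We then show that these rotations generate all of $SO(E)$.

\medskip
We begin with the continuation. Write the Weyl symbol of $Q$ as $q_m+q_{m-1}+\dots+q_0$, where $q_n(x,p)$ is homogeneous of degree $n$ in $p$, and let $q=q_m$ be the principal symbol. With $\{x_j,p_k\}=\delta_{jk}$ and $T=p\cdot\d_x$, the Moyal formula for $\LL Q=\ii[H,Q]$ reads
\be
\LL Q=TQ+\{Q,U\}+\Pi_3(Q,U)+\Pi_5(Q,U)+\cdots .
\label{moyal}
\ee
The $\Pi_n$ are bidifferential operators with constant coefficients, invariant under linear canonical transformations, and $\Pi_n(\cdot\,,U)$ lowers the degree in $p$ by $n$. Let $\Omega$ be the complement in $\mathbb C^N$ of the hyperplanes $x_{ij}=0$, or $x_{ij}\in\pi\mathbb Z$ for the circle.

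\medskip
\noindent(I) {\it If $Q\in\F$, then $q$ is a polynomial in $x$ and $p$, and the coefficients of $Q$ are analytic and continue holomorphically to the universal cover of $\Omega$.}
\medskip

The orders of the operators $\LL^kQ$ are bounded. For large $k$ the components of $\LL^kQ$ of degrees $m+k,\dots,k$ therefore vanish. By (\ref{moyal}) this gives
\be
T^kq_m=0,\qquad T^kq_{m-s}=G_s\quad(1\le s\le m),
\label{Tk}
\ee
where $G_s$ is a linear differential expression in the higher components of $Q$, with coefficients holomorphic on $\Omega$. On the coefficients of a form of given degree in $p$, the operator $T^k$ acts by a matrix $A(\d_x)$, where $A(\xi)$ is multiplication by $(\xi\cdot p)^k$. This matrix is injective for every nonzero $\xi\in\mathbb C^N$. By the Nullstellensatz, its maximal minors generate an ideal containing all monomials $\xi^\gamma$ of some degree $n$. By Cramer's rule, each such $\xi^\gamma$ times the identity is a left polynomial multiple of $A(\xi)$.

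Thus all $n$-th derivatives in $x$ of $q_m$ vanish, and those of $q_{m-s}$ are linear combinations of derivatives of the coefficients of $G_s$. Integration on the simply connected cover and induction on $s$ prove (I). From now on we regard $\F$ as an algebra of operators on this cover. Since $H$ is single valued, continuation along a loop maps $\F$ into itself.

\medskip
Next we compute the monodromy. Fix $i\ne j$, put $p_{ij}=p_i-p_j$, and let $z=x_{ij}-n\pi$, where $n=0$ on the line and $n\in\mathbb Z$ on the circle. Near a generic point of the hyperplane $z=0$ we have
\be
U=\frac{a_{ij}}{z^2}+\frac{B}{z}+W,\qquad B\big|_{z=0}=\sum_{k\ne i,j}(b_i^{jk}-b_j^{ik})\,w(x_{ik}),
\label{B}
\ee
where $W$ is holomorphic and $(\d_i-\d_j)B=0$. If $B\equiv0$, each $V_{ijk}$ is symmetric in $x_i,x_j$. The normal derivative $f=(\d_i-\d_j)W|_{z=0}$ is then
\be
f=\sum_{k\ne i,j}(a_{ik}-a_{jk})\,(w^2)'(x_{ik})+\sum_{\substack{k<l\\k,l\ne i,j}}(\d_iV_{ikl}-\d_jV_{jkl})\Big|_{z=0}.
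\label{f}
\ee
The line $x-\tau p$ meets the hyperplane at $x^*=x-zp/p_{ij}$. Define
\be
\rho_1=\frac{B(x^*)}{p_{ij}},\qquad \rho_2=\frac{a_{ij}\,f(x^*)}{p_{ij}^3}.
\ee

\noindent(II) {\it Let $Q\in\F$ have order $m$. Then $\{q,\rho_1\}$ is zero or the principal symbol of an element of $\F$ of order $m-2$. If $B\equiv0$, then $\{q,\rho_2\}$ is zero or the principal symbol of an element of $\F$ of order $m-4$. In particular these brackets are polynomials.}
\medskip

To see this, collect homogeneous components of the operators $\LL^kQ$ into
\be
u_s(\tau;x,p)=\sum_{k\ge0}\frac{\tau^k}{k!}(\LL^kQ)_{m+k-s},\qquad v_s(\tau;x,p)=u_s(\tau;x-\tau p,p).
\ee
The sums are finite, because the orders are bounded. Put $U_\tau=U(x-\tau p)$, and similarly for $W$. The shear $x\to x-\tau p$ is linear and canonical, so (\ref{moyal}) gives $v_0=q$, $v_1=q_{m-1}$ and
\be
\dot v_2=\{q,U_\tau\},\qquad \dot v_3=\{q_{m-1},U_\tau\},\qquad \dot v_4=\{v_2,U_\tau\}+\Pi_3(q,U_\tau),
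\label{v}
\ee
with $v_s(0)=q_{m-s}$. Take $x$ close to a generic point of the hyperplane and $p$ close to its normal. Let $\tau$ run from $0$ around a small loop enclosing $z/p_{ij}$. Then $x-\tau p$ encircles this hyperplane and no other. As $u_s$ is polynomial in $\tau$, the function $v_s$ returns as the component of degree $m-s$ of the continued operator $Q'\in\F$. Since $\oint U_\tau\,d\tau=-2\pi\ii\rho_1$, the difference $Q'-Q$ has order at most $m-2$, and its component of that degree is $-2\pi\ii\{q,\rho_1\}$.

Now let $B\equiv0$. Then $\oint U_\tau\,d\tau$ vanishes identically in $(x,p)$, so $v_2$ and $v_3$ do not change, and the primitive $\Phi=\int_0^\tau U_t\,dt$ is single valued. Insert $v_2=q_{m-2}+\{q,\Phi\}$ in (\ref{v}). The terms linear in $U_\tau$ integrate to zero. Integration by parts and the Jacobi identity show that $v_4$ changes by
\be
\oint\{\{q,\Phi\},\dot\Phi\}\,d\tau=\Big\{q,\ \frac12\oint\{\Phi,\dot\Phi\}\,d\tau\Big\}.
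\ee
Write $\Phi=\sigma+\Psi$ with $\sigma=a_{ij}/[p_{ij}(z-\tau p_{ij})]$, so that $\Psi$ is holomorphic inside the loop and $\dot\Psi=W_\tau$. The bracket $\{\sigma,\dot\sigma\}$ is a constant multiple of $p_{ij}^{-2}(z-\tau p_{ij})^{-4}$ and has no residue. The two cross terms have equal integrals. Therefore
\be
\frac12\oint\{\Phi,\dot\Phi\}\,d\tau=\oint\{\sigma,W_\tau\}\,d\tau
=\oint\frac{a_{ij}\,[(\d_i-\d_j)W](x-\tau p)}{p_{ij}^2\,(z-\tau p_{ij})}\,d\tau=-2\pi\ii\rho_2 .
\ee
These identities hold on an open set of $(x,p)$, and hence everywhere by continuation. This proves (II).

\medskip
We now turn these conditions into symmetries of $q$. Let $e_1,\dots,e_N$ be the standard basis and $E_S$ the span of the $e_i-e_j$ with $i,j\in S$. Call a set $S$ of at least three particles {\it rigid} if $q$ is invariant under $SO(E_S)$, acting on $x$ and $p$ together. On the circle we also require invariance under translations of $x$ along $E_S$. Our goal is to prove that $\{1,\dots,N\}$ is rigid. We use induction on $m$, so we may assume that the polynomials in (II) are $SO(E)$-invariant.

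Write $\delta=\{q,\cdot\}$. The rotations of the plane $E_{\{i,j,k\}}$ are generated by the irreducible quadratic form
\be
L_{ijk}=x_{ik}p_{ij}-x_{ij}p_{ik},\qquad\mbox{and}\qquad p_{ij}\,x^*_{ik}=L_{ijk}+n\pi p_{ik}.
\label{L}
\ee
We shall use the following remark repeatedly. If $\rho$ has a pole along an irreducible hypersurface $\Lambda=0$ and $\delta\rho$ is a polynomial, then $\delta\Lambda$ vanishes on that hypersurface, since otherwise $\delta\rho$ would have a pole there. The next two statements concern the line.

\medskip
\noindent(III) {\it Fix $i,j$, and let $\rho=\sum_{k\in I}c_kL_{ijk}^{-\lambda}$, with all $c_k\ne0$ and $\lambda$ a positive integer. If $K=\delta\rho$ is an $SO(E)$-invariant polynomial, then $\{i,j,k\}$ is rigid for every $k\in I$.}
\medskip

Abbreviate $L_k=L_{ijk}$, and put $R_k=\{\cdot\,,L_k\}$ and $Z_k=R_kq=\delta L_k$. We must show that all $Z_k$ vanish. We have
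\be
K=-\lambda\sum_{k\in I}c_k\,Z_k/L_k^{\lambda+1}.
\label{K}
\ee
The $L_k$ are irreducible and not proportional, so $L_k^{\lambda+1}$ divides $Z_k$. If $I=\{k\}$, then (\ref{K}) makes $Z_k$ invariant under the periodic flow of $L_k$. Being the derivative of $q$ along this flow, $Z_k$ has average zero, so it vanishes.

Let $|I|\ge2$. Use the coordinates $y=x_{ij}$, $\eta=p_{ij}$ together with the components $x_\perp,p_\perp$ orthogonal to $e_i-e_j$. In this argument ``degree'' means total degree in $(y,\eta)$, and coefficients are rational functions of $x_\perp,p_\perp$. If $\beta_k$ is the component of $e_i-e_k$ orthogonal to $e_i-e_j$, then $L_k=(\beta_k\cdot x)\eta-(\beta_k\cdot p)y$. The operator $R_k$ is the sum of a part that raises the degree by one and the part
\be
d_k=2\big[(\beta_k\cdot x)\,\d_y+(\beta_k\cdot p)\,\d_\eta\big],
\ee
which lowers it by one. The $d_k$ commute, and $d_kL_l=-d_lL_k\ne0$ for $k\ne l$. Any two of them are thus linearly independent, and a form of positive degree killed by two of them is zero.

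Suppose that not all $Z_k$ vanish. Let $\mu\ge\lambda+1$ be the lowest degree occurring in any of them, and let $\zeta_k$ be the part of $Z_k$ of degree $\mu$. The commutator $M=[R_k,R_l]$ is a rotation of $x_\perp,p_\perp$, so it preserves the degree. For $t\in I$, the commutator $[R_t,M]$ is a linear combination of $R_k$ and $R_l$. Hence $R_tMq=MZ_t+[R_t,M]q$ has no terms of degree below $\mu$. On the other hand $Mq=R_kZ_l-R_lZ_k$, so the part of $R_tMq$ of degree $\mu-2$ is $d_t(d_k\zeta_l-d_l\zeta_k)$. This vanishes for all $t$, and $\mu-1\ge1$, so
\be
d_k\zeta_l=d_l\zeta_k .
\label{closed}
\ee
If $\mu=\lambda+1$, then $\zeta_k=\kappa_kL_k^{\lambda+1}$ with $\kappa_k$ of degree zero. Equation (\ref{closed}) becomes $\kappa_lL_l^\lambda=-\kappa_kL_k^\lambda$, which forces all $\kappa_k=0$. Therefore $\mu>\lambda+1$, and by (\ref{K}) the polynomial $K$ has no part of degree zero. Its lowest part is killed by every $d_k$, because $R_kK=0$. Thus $K=0$, and $\sum_kc_k\zeta_k/L_k^{\lambda+1}=0$.

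By (\ref{closed}) there is a form $F$ of degree $\mu+1$ with $d_kF=\zeta_k$ for two chosen values of $k$. The same equation then holds for every $k$, since $d_kF-\zeta_k$ is killed by the two chosen derivations. So $F\ne0$, and the Jacobian of $F$ and $\rho$ with respect to $(y,\eta)$ vanishes. By Euler's relation, $F^\lambda\rho^{\mu+1}$, which has degree zero, is independent of $(y,\eta)$. This is impossible, because the numerator of $\rho$ has degree $\lambda(|I|-1)>0$ and is prime to its denominator $\prod L_k^\lambda$. This proves (III).

\medskip
\noindent(IV) {\it Let $i,j,k,l$ be distinct. If $\{i,k,l\}$ is rigid and $\delta L_{ijk}$ vanishes on $L_{ijk}=0$, then $\{i,j,k\}$ is rigid.}
\medskip

The two planes lie in the three dimensional space $E_{\{i,j,k,l\}}$ and meet at the angle $\arccos\frac13$. We may choose its angular momenta $J_1,J_2,J_3$ so that $L_{ikl}\propto J_3$ and $L_{ijk}\propto J_1+cJ_3$ with $c\ne0$. Now $\delta J_3=0$, and $q$ is invariant under rotations about the third axis through any complex angle $\theta$. Hence $\cos\theta\,\delta J_1+\sin\theta\,\delta J_2$ vanishes wherever $J_1\cos\theta+J_2\sin\theta=-cJ_3$. At a generic point this equation has two solutions $(\cos\theta,\sin\theta)$. They are linearly independent, since they lie on a straight line that misses the origin. So $\delta J_1=0$, and $\delta L_{ijk}=0$.

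On the circle, a single pole suffices.

\medskip
\noindent(V) {\it On the circle, suppose that $B$ has a pole at $x_{ik}=0$, or that $B\equiv0$, $a_{ij}\ne0$ and $f$ has a pole there. Then $\{i,j,k\}$ is rigid.}
\medskip

By periodicity and (\ref{L}), the function $\rho_1$ or $\rho_2$ attached to $x_{ij}=n\pi$ has a pole along $L_{ijk}+n\pi p_{ik}=n'\pi p_{ij}$ for every integer $n'$. The polynomial $p_{ij}^2\,\delta[(L_{ijk}+n\pi p_{ik})/p_{ij}]$ then vanishes on infinitely many hypersurfaces, and so is zero. Taking $n=0,1$, we see that $\delta$ kills $L_{ijk}/p_{ij}$ and $t=p_{ik}/p_{ij}$. It therefore kills their bracket
\be
\{L_{ijk}/p_{ij},\,t\}=2(1-t+t^2)/p_{ij}.
\ee
Hence $\delta p_{ij}=\delta p_{ik}=\delta L_{ijk}=0$, which is (V).

In both geometries, rigid sets can be joined.

\medskip
\noindent(VI) {\it The union of a rigid set $S$ and a rigid triple that meets it is rigid.}
\medskip

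The claim for translations is clear. Let $\mathfrak g\subset\Lambda^2E$ be the Lie algebra of the rotations that fix $q$. It contains $\Lambda^2E_S$. Suppose first that the triple is $\{i,j,k\}$ with $i,k\in S$ and $j\notin S$. Write $e_i-e_j=v+v'$ with $v\in E_S$ and $v'\perp E_S$. Then $(e_i-e_k)\wedge v'\in\mathfrak g$, and applying $SO(E_S)$ gives $E_S\wedge v'\subset\mathfrak g$, as required.

Suppose instead that $i\in S$ and $j,k\notin S$. Put $u=e_j-e_k$ and decompose $2e_i-e_j-e_k=v+v'$ in the same way. Both $v$ and $v'$ are nonzero, $u$ is orthogonal to $E_S$ and to $v'$, and $u\wedge(v+v')\in\mathfrak g$. Averaging over $SO(E_S)$ gives $u\wedge v'\in\mathfrak g$. Hence $u\wedge v$, and then all of $u\wedge E_S$, lies in $\mathfrak g$. Commutators with $u\wedge v'$ supply $E_S\wedge v'$, and (VI) follows.

\medskip
We can now show that the whole system is rigid. On the line, (\ref{B}) and (\ref{L}) give
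\be
\rho_1=\sum_{k\ne i,j}\frac{b_i^{jk}-b_j^{ik}}{L_{ijk}} .
\ee
By (II) and (III), or by (V) on the circle, every coupled triple is rigid.

If there is no coupled triple, then $B\equiv0$ for all pairs, and there is a triple with $a_{ij}\ne0$ and $a_{ik}\ne a_{jk}$. For otherwise $a_{ij}\ne0\ne a_{jk}$ would always imply $a_{ij}=a_{ik}=a_{jk}$, and the connected model would be of Calogero type. On the line we then have
\be
\rho_2=-2a_{ij}\sum_{k\ne i,j}\frac{a_{ik}-a_{jk}}{L_{ijk}^3},
\ee
and this triple is rigid by (II) and (III). On the circle it is rigid by (V).

In either case there exists a set that is rigid, connected and not of Calogero type. Let $S$ be a maximal such set, and suppose that it omits some particle. No coupled triple meets both $S$ and its complement, since by (VI) we could adjoin it to $S$. As the model is connected, there is $j\notin S$ for which $S_j=\{i\in S:a_{ij}\ne0\}$ is not empty.

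Take any $i\in S_j$. No coupled triple contains both $i$ and $j$, so $B\equiv0$ for this pair. If $f$ had a pole at $x_{ik}=0$ for some $k\in S\setminus\{i\}$, then $\{i,j,k\}$ would be rigid, by (II) and (IV) on the line and by (V) on the circle. By (VI) we could then adjoin $j$ to $S$. So there is no such pole. But (\ref{f}) gives
\be
f=-\frac{2(a_{ik}-a_{jk})}{x_{ik}^3}-\frac1{x_{ik}^2}\sum_{l\in S\setminus\{i,k\}}(b_i^{kl}-b_k^{il})\,w(x_{il})+O\Big(\frac1{x_{ik}}\Big).
\ee
Therefore $a_{ik}=a_{jk}$ and $b_i^{kl}=b_k^{il}$ for all distinct $k,l\in S\setminus\{i\}$. Thus no coupled triple in $S$ contains $i$, and for $k\in S$ we have $a_{ik}\ne0$ only if $k\in S_j$.

Since $S$ is connected, it follows that $S_j=S$. Then $S$ contains no coupled triple, and $a_{ji}=a_{ik}=a_{jk}$ for all distinct $i,k\in S$. So $S$ is of Calogero type, which is a contradiction. We conclude that $\{1,\dots,N\}$ is rigid, and the induction on $m$ is complete.

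\medskip
It remains to read off the algebra. We use the first fundamental theorem of invariant theory \cite{weyl}: the polynomial $SO(d)$-invariants of fewer than $d$ vectors are generated by their scalar products. In case (a) we have $d=N-1\ge3$, so $q$ is a polynomial in $X$, $P$, $\bar p^{\,2}$, $\bar x\cdot\bar p$ and $\bar x^2$. In case (b), $q$ does not depend on $\bar x$ and is a polynomial in $X$, $P$ and $\bar p^{\,2}$.

Up to constant factors these are the principal symbols of the generators named in the theorem. Those generators belong to $\F$, since together with $1$ they span a space stable under $\LL$. Subtracting a polynomial in them therefore lowers the order of $Q$ within $\F$, and by induction they generate $\F$. Their ordered monomials form a basis, because their principal symbols are algebraically independent.

In case (b), write $Q=\sum_{n=0}^{s}X^nF_n(h,P)$ with $F_s\ne0$. The coefficient of $X^{s-1}$ in $[H,Q]$ is $-\ii sPF_s$. So a conserved $Q$ has $s=0$, and is a polynomial in $P$ and $H=h+\frac12P^2$.

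In case (a), give weight $1$ to $X,P$ and weight $2$ to $h,D,r^2$. The top weight parts of elements of $\F$ form a polynomial ring in five variables. The Poisson bracket induced on it by $[X,P]=\ii$ and (\ref{sl2}) has generic rank four, so at most three independent polynomials can be in involution.

Suppose that four algebraically independent elements of $\F$ commute. In the algebra they generate, the elements of weight at most $n$ form a space of dimension at least $cn^4$ for large $n$, with $c>0$. Order the monomials by weight and then lexicographically. This dimension equals the number of distinct leading exponents in that space, so the leading exponents cannot lie in a lattice of rank three. Four elements with linearly independent leading exponents have algebraically independent top weight parts, and these are in involution. This contradiction completes the proof of the theorem.

\medskip
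For $\omega\ne0$, the conserved quantities in case (a) can be listed explicitly. The operators
\be
\gamma_\pm=P\pm\ii\omega X,\qquad \Gamma_\pm=h-\tfrac12\omega^2r^2\pm\ii\omega D
\ee
satisfy $[H,\gamma_\pm]=\pm\omega\gamma_\pm$ and $[H,\Gamma_\pm]=\pm2\omega\Gamma_\pm$. Together with $H_{rel}=H-H_{cm}$ they generate $\F$, and their ordered monomials diagonalise $\LL$. Since $\gamma_+\gamma_-=2H_{cm}-\omega$ and $\Gamma_+\Gamma_-=H_{rel}^2-2\omega H_{rel}-\omega^2C$, all conserved quantities are generated by
\be
H,\qquad H_{cm},\qquad C,\qquad \Gamma_+\gamma_-^2,\qquad \Gamma_-\gamma_+^2 .
\ee
In particular, the only ladder operators are polynomials in the familiar radial and centre of mass operators.

The exact solution in \cite{bk} rests on a map to free oscillators. In cases (a) and (b) no differential operator provides such a map. Indeed, let $Y\ne0$ satisfy $YH=(H_{free}+c)Y$, where $H_{free}$ is (\ref{H}) with $V=0$, and let $Y^t$ be its formal transpose. Then $Y^tY$ and $Y^t(p_1^2+\omega^2x_1^2)Y$ both commute with $H$. The ratio of their principal symbols is $p_1^2$, which is not $SO(E)$-invariant. This contradicts the theorem.

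Finally, we apply the theorem to the models built on a connected graph with adjacency matrix $A_{ij}$ \cite{sdc}. The Jastrow factor $\prod_{i<j}|x_{ij}|^{\nu A_{ij}}$ with $\nu\ne0$, or its trigonometric version, leads to
\be
a_{ij}=\nu(\nu-1)A_{ij},\qquad b_i^{jk}=\nu^2A_{ij}A_{ik}.
\ee
Paths and cycles give the Jain--Khare models \cite{jk,ajk}, and edges of bounded range give the truncated models \cite{pboc,tjk}. A triple is coupled exactly when it spans two edges, and such a triple exists unless the graph is complete.

In that case the model is connected, even at $\nu=1$. To see this, let $S$ be a maximal union of coupled triples chained by overlaps. A vertex outside $S$ that is adjacent to $i\in S$ lies in no coupled triple with $i$, so it is adjacent to every neighbour of $i$ in $S$, and hence to all of $S$. It then forms a coupled triple with two non-adjacent vertices of $S$, contrary to maximality. So $S$ contains every vertex.

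Thus, for $N\ge4$ on the line and $N\ge3$ on the circle, {\it a graph model is integrable if and only if its graph is complete}. This statement concerns differential operators of finite order, and it is compatible with the partial solutions of \cite{ajk,efgr,pboc,tjk}. It shows that those solutions do not come from a complete commuting family of such operators.

\end{document}
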